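\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\emph}[1]{\textbf{#1}}

\begin{document}

\title{The growth types of nonuniform tree lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which triples of covolume, quotient growth and stabilizer growth
belong to a nonuniform lattice on the biregular tree $X_{m,n}$, where
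$m,n\ge3$. Farb and Hruska realized a family of such triples, with quotient
growth $o(2^k)$, when $n>4$ is composite. We prove that any pair of growth
types which occurs at all occurs with every covolume, in continuum many
commensurability classes. The largest exponential rate of quotient growth is
$\sqrt{\lfloor m^2/4\rfloor\lfloor n^2/4\rfloor}$. We give necessary and
sufficient conditions for a pair to occur when the quotient growth is
uniformly below this rate, or is regular and has this rate. For arbitrary
pairs we give a necessary condition and a sufficient condition that differ
only by a polynomial factor.
\end{abstract}

\section{Introduction}

Fix $m,n\ge3$, and let $X=X_{m,n}$ be the biregular tree with degrees $m$
and~$n$. A subgroup $\Gamma$ of the locally compact group $G=\Aut(X)$ is a
\emph{lattice} if its vertex stabilizers are finite and its covolume
\[
   \Vol(\Gamma)=\sum_{v\in\Gamma\backslash V(X)}\frac1{|\Gamma_v|}
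\]
is finite. It is \emph{nonuniform} if this sum has infinitely many terms. Two
lattices are \emph{commensurable} if they have finite index subgroups that
are conjugate in~$G$.

The uniform lattices form a single commensurability class \cite{BK}.
Nonuniform lattices, on the other hand, have all positive covolumes, by work
of Bass--Lubotzky \cite{BL} and Rosenberg \cite{Ro}. Farb and Hruska
\cite{FH} introduced two further invariants. Give each edge length $1/2$. The
\emph{quotient growth} $f(k)$ counts the vertices in a ball of radius $k$ in
$\Gamma\backslash X$, and the \emph{stabilizer growth} $g(k)$ is the largest
order of a stabilizer over this ball. We say that $(f,g)$ \emph{occurs} if
some nonuniform lattice in $G$ has these two growth types (see
\S\ref{sub:growth}).

The main theorem of \cite{FH} (Theorem~5.4 there) assumes that $n>4$ is
composite. It provides lattices of any covolume whose quotient spheres have
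prescribed sizes $s(k)$, where $s(k+1)\le2s(k)$ and $\sum s(k)2^{-k}<\infty$,
and whose stabilizer growth is $(d_1-1)\dotsm(d_k-1)$ for prescribed divisors
$d_j>2$ of~$n$. Thomas \cite{Th} transferred constructions of \cite{FH} to
right-angled buildings. Broise-Alamichel, Parkkonen and Paulin \cite{BPP}
built exponentially mixing tree lattices whose quotients have prescribed, at
most exponential, growth. Our aim is to find which pairs occur on a given
tree. The answer involves the two constants
\[
   q=(m-1)(n-1),\qquad
   \Lambda=\sqrt{\lfloor m^2/4\rfloor\,\lfloor n^2/4\rfloor},
\]
which satisfy $2\le\sqrt q\le\Lambda<q$. Call a nondecreasing function $f$
\emph{\boldmath$\rho$--moderate} if $f(k+j)\le K\rho^jf(k)$ for some $K$ and
all $j,k\ge0$, and \emph{moderate} if it is $q$--moderate. Put
$\Delta f(k)=f(k)-f(k-1)$, with $f(-1)=0$. The symbol $\lesssim$ denotes
inequality up to a constant factor.

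\begin{theorem}[Main theorem, summary]\label{thm:main}
Let $m,n\ge3$.
\begin{enumerate}
\item If $(f,g)$ occurs, then for every $\kappa>0$ there are continuum many
pairwise noncommensurable lattices with covolume $\kappa$, quotient growth $f$
and stabilizer growth~$g$.
\item If $(f,g)$ occurs, then
\begin{equation}\label{eq:basic}
   f\text{ and }g\text{ are moderate},\qquad f(k)\gtrsim k,\qquad
   \sum_k\frac{\Delta f(k)}{g(k)}<\infty.
\end{equation}
The converse holds if $f$ is $\rho$--moderate for some $\rho<\Lambda$.
\item Every quotient growth is $o(\Lambda^k)$. For moderate $g$ and regular
$f$ of exponential rate $\Lambda$, the pair $(f,g)$ occurs if and only if the
series \eqref{eq:critical} converges.
\item To all moderate $f,g$ with $f(k)\gtrsim k$ there is associated a
function $H$, each value of which is given by a finite linear program. For a
constant $C=C(m,n)$, the condition $f(k)\lesssim(k+2)^{C}H(k)$ is necessary
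for $(f,g)$ to occur, and $f(k)\lesssim(k+2)^{-C}H(k)$ is sufficient.
\end{enumerate}
\end{theorem}

The precise statements are Proposition~\ref{prop:forest} and Theorems
\ref{thm:reduction}, \ref{thm:regular} and~\ref{thm:general}. Part~(2)
contains the main theorem of \cite{FH}: the quotient growths there are
$2$--moderate, the stabilizer growths are at least $2^k$, and $\Lambda>2$
unless $m=n=3$. For each invariant separately we obtain the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item A function $g$ is the stabilizer growth of a nonuniform lattice in $G$
if and only if it is moderate and $\sum1/g(k)<\infty$.
\item Let $f$ be moderate with $f(k)\gtrsim k$. Then $f$ is the quotient
growth of a nonuniform lattice in $G$ if $\lim f(k)^{1/k}$ exists and is less
than $\Lambda$, and also if $\limsup f(k)^{1/k}<\sqrt q$. In neither case can
equality be allowed.
\end{enumerate}
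\end{corollary}

For instance, $(\alpha^k,\beta^k)$ occurs exactly when $1<\alpha<\Lambda$ and
$\alpha<\beta\le q$. On $X_{6,6}$ this reads $1<\alpha<9$ and
$\alpha<\beta\le25$, whereas \cite{FH} gives $1<\alpha<2\le\beta\le5$. At the
critical rate, $2^k/k^\alpha$ is a quotient growth on $X_{3,3}$ exactly when
$\alpha>1/2$, and $4^k/k^\alpha$ is one on $X_{4,4}$ exactly when
$\alpha>\log_32$.

Theorem~\ref{thm:reduction} characterizes all pairs that occur, by the
existence of a certain weighted forest. For irregular $f$ lying between the two
bounds in part~(4) we have no closed formula, and Example~\ref{ex:series}
shows that the obvious candidate is wrong. This leaves the following.

\begin{problem}
Find a numerical criterion for the pairs not decided by
Theorem~\ref{thm:main}.
\end{problem}

\section{Preliminaries}

This section fixes notation and collects the standard facts that we use.

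\subsection{Growth types}\label{sub:growth}

Let $\N=\{0,1,2,\dots\}$. The letters $f$ and $g$ always denote nondecreasing
functions $\N\to[1,\infty)$. As in \cite{FH}, two such functions have the same
\emph{growth type} if $f(k)\le Kg(k+K)$ and $g(k)\le Kf(k+K)$ for some
integer~$K$. If one of them is moderate, this just says that
$f\lesssim g\lesssim f$, which we write $f\asymp g$. The two growth types of a
lattice do not depend on the basepoint. They are commensurability invariants,
because passing to a subgroup of index $r$ splits each orbit into at most $r$
orbits and divides the order of each stabilizer by at most~$r$.

For $\rho>1$ put
\[
   g_\rho(k)=\min_{j\le k}\rho^{k-j}g(j).
\]
Then $g_\rho\le g$ and $g_\rho(k)\le g_\rho(k+1)\le\rho g_\rho(k)$, and
$g_\rho\asymp g$ if $g$ is $\rho$--moderate. In particular every moderate type
has a representative that is \emph{normalized}, meaning that
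$g(k+1)\le qg(k)$.

Summation by parts shows that if $s\ge0$ has partial sums $\asymp f$, then
\begin{equation}\label{eq:abel}
   \sum s(k)/g(k)<\infty\iff\sum\Delta f(k)/g(k)<\infty.
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $\rho>1$, and let $f$ be $\rho$--moderate with $f(k)\gtrsim k$. There is a
function $s\ge1$ with $s(j+1)\le\rho s(j)$ and $\sum_{j\le k}s(j)\asymp f(k)$.
\end{lemma}

\begin{proof}
Take $s(j)=1+\sup_{i\ge j}\rho^{j-i}\Delta f(i)$. Only the upper bound on the
partial sums needs proof. It follows by summing, over $j\le k$, the inequality
\[
   s(j)\le1+\sum_{i=j}^k\rho^{j-i}\Delta f(i)+K\rho^{j-k}f(k).\qedhere
\]
\end{proof}

\subsection{Graphs of groups and covolume}\label{sub:BS}

We refer to \cite{BL} for the following. If $\Gamma<G$ is discrete and
preserves the bipartition of $X$, then at a vertex $v$ of the quotient graph
of groups the indices $[\Gamma_v:\Gamma_e]$ of the incident edges add up to
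the degree, $m$ or $n$, of a lift of~$v$. Hence
\begin{equation}\label{eq:vol}
   \Vol(\Gamma)=\Bigl(\frac1m+\frac1n\Bigr)\sum_e\frac1{|\Gamma_e|},
\end{equation}
where $e$ runs over the unoriented edges of the quotient. Conversely, the
fundamental group of a bipartite graph of finite groups with these index sums
acts on $X$ with the given quotient and stabilizers. The kernel of the action
is a normal subgroup of every vertex group.

\section{Constraints on the invariants}

At a vertex of the quotient, branching and enlargement of the stabilizer both
draw on the same sum of indices. In this section we turn this observation into
inequalities between $f$ and~$g$.

\subsection{Weighted forests}

In a rooted forest, the \emph{depth} $|v|$ is the number of edges from $v$ to
its root, and the \emph{level} is $\ell(v)=\lfloor|v|/2\rfloor$. We write
$v^-$ for the parent of $v$ and $c(v)$ for the number of its children. Put
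$d(v)=m$ if $|v|$ is even and $d(v)=n$ if $|v|$ is odd.

\begin{defn}
A \emph{weighted forest} is an infinite forest $T$ with finitely many roots
and with $c(v)<d(v)$ for all $v$, together with positive weights $w(v)$ such
that
\begin{equation}\label{eq:weight}
   w(v')\le\bigl(d(v)-c(v)\bigr)w(v)\qquad\text{for each child $v'$ of $v$},
\end{equation}
and such that the \emph{mass} $\sum_v1/w(v)$ is finite. Let $s_T(j)$ be the
number of vertices of depth $2j$, and let $F_T(k)=\sum_{j\le k}s_T(j)$. We say
that $T$ has \emph{type} $(f,g)$ if $F_T\asymp f$ and
$w(v)\lesssim g(\ell(v))$.
\end{defn}

\begin{proposition}\label{prop:forest}
If $(f,g)$ occurs, then there is a weighted forest of type $(f,g)$, and
\eqref{eq:basic} holds.
\end{proposition}

\begin{proof}
After passing to a subgroup of index at most two, we may assume that the
lattice $\Gamma$ preserves the bipartition. Choose a basepoint in
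$\Gamma\backslash X$ whose lifts have degree~$m$. For every other vertex $v$
choose an edge $e_v$ from $v$ to a vertex closer to the basepoint. These edges
form a spanning tree. Let $T$ be the forest left after deleting the basepoint
and its neighbors, and put $w(v)=|\Gamma_{e_v}|$. The edges to the children of
$v$ contribute at least $c(v)$ to the index sum at $v$. So for each child $v'$,
\[
   w(v')\le|\Gamma_v|\le\bigl(d(v)-c(v)\bigr)w(v).
\]
Since $w(v)\asymp|\Gamma_v|$, the mass is finite.

The growth types of $\Gamma$ are those of $F_T(k)$ and of
$\max_{\ell(v)\le k}w(v)$. Both functions are moderate, because a vertex has at
most $q$ grandchildren, each of at most $q$ times its weight. Thus $f$ and $g$
are moderate and $T$ has type $(f,g)$. Finally $s_T\ge1$, and
$\sum s_T(k)/g(k)$ converges because the mass is finite. Now use
\eqref{eq:abel}.
\end{proof}

\subsection{Trajectories}

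A \emph{move} is one of the $q$ pairs of integers $\omega=(a,b)$ with
$1\le a<m$ and $1\le b<n$. To it we attach the point
\[
   \pi(\omega)=\bigl(\log(ab),\ \log((m-a)(n-b))\bigr)\in\R^2.
\]
Let $P$ be the set of points that are coordinatewise at most some convex
combination of the $\pi(\omega)$. Then
\[
   P=\{(\xi,\eta):\xi\le\log q,\ \eta\le\psi(\xi)\}
\]
for a concave, nonincreasing, piecewise linear function $\psi$ with
$\psi(0)=\log q$ and $\psi(\log q)=0$. Let $\sigma$ be the Lipschitz constant
of~$\psi$. A \emph{trajectory} is a finite or infinite sequence of points
$(x_j,y_j)\in\R^2$, indexed from $j=0$, whose increments lie in~$P$.

\begin{lemma}\label{lem:entropy}
Let $T$ be a weighted forest of type $(f,g)$, and put
$\mu(k)=\sum_{|v|=2k}1/w(v)$. There is a constant $K$ such that for every $k$
there is a trajectory $(x_j,y_j)_{j\le k}$ with
\[
   e^{x_j}\le Kf(j),\qquad e^{y_j}\le Kg(j),\qquad
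   e^{x_k}=s_T(k),\qquad e^{y_k}\ge s_T(k)/\mu(k).
\]
\end{lemma}

\begin{proof}
Choose a vertex of depth $2k$ uniformly at random, and let $v_t$ be its
ancestor of depth~$t$. Let $x_j$ be the Shannon entropy of $v_{2j}$, and let
$y_j=\mathbf E\log w(v_{2j})$. The pair $(a,b)=(c(v_{2j}),c(v_{2j+1}))$ is a
random move. The chain rule for entropy gives
$x_{j+1}-x_j\le\mathbf E\log(ab)$, and \eqref{eq:weight} gives
$y_{j+1}-y_j\le\mathbf E\log((m-a)(n-b))$. So we have a trajectory. Moreover
$x_j\le\log s_T(j)$, with equality for $j=k$, and the upper bound on $y_j$ is
clear. By Jensen's inequality,
$-y_k\le\log\mathbf E\bigl(1/w(v_{2k})\bigr)=\log\bigl(\mu(k)/s_T(k)\bigr)$.
\end{proof}

The next lemma moves the endpoint of a trajectory to the right, at a
proportional cost in height.

\begin{lemma}\label{lem:catchup}
Let $(x_j,y_j)_{j\le k}$ be a trajectory and let $\zeta\in\R$. Then
\[
   x'_j=\max\{x_j,\ \zeta-(k-j)\log q\},\qquad y'_j=y_j-\sigma(x'_j-x_j)
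\]
is a trajectory. For each $j$, either $y'_j=y_j$ or $y'_j\ge y'_k$.
\end{lemma}

\begin{proof}
The difference $x'_j-x_j$ is nondecreasing, so corresponding increments of $x$
and $x'$ satisfy $\xi\le\xi'\le\log q$. The increment of $y'$ is at most
$\psi(\xi)-\sigma(\xi'-\xi)\le\psi(\xi')$. If $x'_j>x_j$, then all later
increments of $x'$ equal $\log q$, so those of $y'$ are at most~$0$.
\end{proof}

\subsection{The critical growth rate}

Put $\tau=\max\{\tau_m,\tau_n\}$, where
\[
   \tau_d=1\quad\text{for odd $d$},\qquad
   \tau_d=\frac{\log\bigl((d+2)/d\bigr)}{\log\bigl(d/(d-2)\bigr)}<1
   \quad\text{for even $d$}.
\]

\begin{lemma}\label{lem:face}
We have $\psi(\xi)\le(1+\tau)\log\Lambda-\tau\xi$. Equality holds on
$[\log\Lambda-\varepsilon,\log\Lambda]$ for some $\varepsilon>0$, and on a
neighborhood of $\log\Lambda$ if $m$ or $n$ is odd. In particular
$(\log\Lambda,\log\Lambda)\in P$.
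\end{lemma}

\begin{proof}
The convex hull of the $\pi(\omega)$ is $P_m+P_n$, where $P_d$ is the convex
hull of the points $(\log c,\log(d-c))$ for $c=1,\dots,d-1$. For
$d\in\{m,n\}$ we maximize the concave function $\tau\log c+\log(d-c)$ over
these~$c$. If $d$ is odd, then $\tau=1$ and the maximum is attained at
$c=(d\pm1)/2$. If $d$ is even, then $\tau_d\le\tau\le1$ shows that it is
attained at $c=d/2$, and also at $c=d/2-1$ when $\tau=\tau_d$. Thus the face
of $P_d$ on which $\tau\xi+\eta$ is largest contains the point with both
coordinates $\frac12\log\lfloor d^2/4\rfloor$. This face extends to the left
of that point if $\tau=\tau_d$, and to both sides if $d$ is odd. Adding the
two faces proves the lemma.
\end{proof}

For any function $u$ on $\N$ write $\bar u(k)=u(k)/\Lambda^k$, and put
\[
   M(k)=\min_{j\le k}\bar f(j)^\tau\,\bar g(j).
\]

\begin{proposition}\label{prop:critical}
If $T$ is a weighted forest of type $(f,g)$, then
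\[
   \sum_k\frac{\bar s_T(k)^{1+\tau}}{M(k)}<\infty
   \qquad\text{and}\qquad\sum_k\bar f(k)^{1+\tau}<\infty.
\]
In particular $f(k)=o(\Lambda^k)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:face}, the quantity $\tau x_j+y_j-(1+\tau)j\log\Lambda$ is
nonincreasing along any trajectory. For the trajectory of
Lemma~\ref{lem:entropy} this gives $\bar s_T(k)^{1+\tau}/\mu(k)\lesssim M(k)$.
Since $\sum\mu(k)<\infty$, the first series converges. As $M$ is bounded,
$\bar s_T\in\ell^{1+\tau}$. Now $\bar F_T$ is the convolution of $\bar s_T$
with the summable sequence $\Lambda^{-k}$, so it also lies in $\ell^{1+\tau}$.
\end{proof}

\section{Constructions of lattices}

Here we prove a converse to Proposition~\ref{prop:forest}.

\begin{theorem}\label{thm:reduction}
The following are equivalent.
\begin{enumerate}
\item The pair $(f,g)$ occurs.
\item The function $g$ is moderate and there is a weighted forest of type
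$(f,g)$.
\item For every $\kappa>0$ there are continuum many pairwise noncommensurable
nonuniform lattices in $G$ with covolume $\kappa$, quotient growth $f$ and
stabilizer growth~$g$.
\end{enumerate}
\end{theorem}

It remains to show that (2) implies (3). We obtain the growth types in
\S\ref{sub:labels}, all large volumes in \S\ref{sub:large}, and the remaining
assertions in \S\ref{sub:small}. The plan of tuning the volume with finite
trees attached along a ray, and then dividing it by enlarging all the groups,
is that of \cite[\S4]{FH}. For the second device see also \cite{BK,CR}.

\subsection{Labelled trees and their lattices}\label{sub:labels}

A \emph{labelling} of a rooted forest assigns to each vertex an integer
$\iota(v)\ge1$ with $\iota(v)+c(v)\le d(v)$. Define $N(v)=\iota(v)N(v^-)$,
where $N(v^-)$ is read as $1$ if $v$ is a root.

Let $U$ be a labelled tree whose root $o$ has label~$1$. Attach new leaves so
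that $o$ has $m$ children and every other $v\in U$ has $d(v)-\iota(v)$
children. Give each new leaf $v$ the label $d(v)$. Suppose that finite groups
$\A_v$ are given on the enlarged tree, with $\A_{v^-}$ a subgroup of index
$\iota(v)$ in $\A_v$, and put $\A_{v^-}$ on the edge from $v^-$ to~$v$. The
index sum at each $v$ is then $d(v)$. If no nontrivial subgroup of $\A_o$ is
normal in every $\A_v$, then \S\ref{sub:BS} yields a discrete subgroup
of~$G$. By \eqref{eq:vol} its covolume is $\vol(U)/|\A_o|$, where
\[
   \vol(U)=\Bigl(\frac1m+\frac1n\Bigr)
     \Bigl(1+\sum_{v\in U}\frac{d(v)-\iota(v)}{N(v)}\Bigr).
\]
The new leaves do not affect the growth types.

Now let $g$ be moderate and let $T$ be a weighted forest of type $(f,g)$. We
may assume that $g$ is normalized, that $g(0)=1$, and, after rescaling $w$,
that $w(v)\le g(\ell(v))$. Since $T$ has vertices of every level,
$\sum1/g(k)<\infty$. We use three labelled pieces.

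The first is $T$. Working outward from the roots, put
$\iota(v)=d(v)-c(v)$ if $N(v^-)<g(\ell(v)+1)$, and $\iota(v)=1$ otherwise. By
induction and \eqref{eq:weight},
\[
   w(v)\le N(v^-)\le N(v)\le\max\{m,n\}\,g(\ell(v)+1).
\]

The second is a ray $u_0,u_1,\dots$. Label each pair $(u_{2k},u_{2k+1})$ by
$(1,1)$ or by $(m-1,n-1)$, so that $N(u_{2k+1})$ is the largest power of $q$
not exceeding $g(k+1)$. This is possible because $g$ is normalized.

The third is a ray $z_0,z_1,\dots$. Let $h(k)$ be the largest power of $2$ not
exceeding $g_2(k)$. Label $z_{2k}$ by $h(k)/h(k-1)\in\{1,2\}$ for $k\ge1$, and
label the other vertices by~$1$. Then $N(z_{2k})=N(z_{2k+1})=h(k)$, and
\[
   \sum_k\frac1{h(k)}\le2\sum_k\sum_{j\le k}\frac{2^{j-k}}{g(j)}<\infty.
\]

Since $n\ge3$, each $z_{2k+1}$ has room for a second child. Attach $u_0$ and
the finitely many roots of $T$ to $z_1,z_3,\dots,z_{2J-1}$, one to each. This
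changes levels by bounded amounts and values of $N$ by bounded factors. The
result is a labelled tree $U_0$ with root $z_0$ and $\vol(U_0)<\infty$. Its
balls have growth type $f$, and $\max_{\ell(v)\le k}N(v)\asymp g(k)$.

\subsection{All large volumes}\label{sub:large}

For each $k\ge J$ attach to $z_{2k+1}$ a path of $2e_k$ new vertices labelled
$1$, where $e_J\in\N$ and $e_k\in\{0,1\}$ for $k>J$. The resulting tree $U$
has the same two growth types as $U_0$, because $f(k)\gtrsim k$. Its volume is
\[
   \vol(U)=\vol(U_0)+\Bigl(\frac1m+\frac1n\Bigr)(m+n-2)
      \sum_{k\ge J}\frac{e_k}{h(k)}.
\]
The last sum takes every nonnegative value. Indeed, since $h(k+1)\le2h(k)$,
choosing the $e_k$ greedily leaves a remainder less than $1/h(k)$ after
step~$k$. So $\vol(U)$ can be any number at least $\vol(U_0)$.

\subsection{Small volumes and commensurability classes}\label{sub:small}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
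Given $\kappa$, choose $r\ge1$ with $2^r\kappa\ge\vol(U_0)$, and choose $U$
with $\vol(U)=2^r\kappa$. Let $Q$ be the product of $r$ dihedral groups of
order~$8$. Let $Q_0<Q$ be the product of one noncentral subgroup of order $2$
from each factor. Then $|Q_0|=2^r$, and $Q_0$ contains no nontrivial normal
subgroup of~$Q$. Choose a chain $Q_0<Q_1<\dots<Q_{2r}=Q$ with all indices~$2$.
For $\theta\in[0,1]$ continue it, again with indices $2$, by
\[
   Q_{2r+i}=Q\times\Z/2^{\lfloor\theta i\rfloor}\Z
      \times(\Z/2\Z)^{i-\lfloor\theta i\rfloor}.
\]
Put $\A_{z_t}=Q_i$ when $N(z_t)=2^i$. At every other vertex put
$\A_v=\A_{v^-}\times\Z/\iota(v)\Z$. By \S\ref{sub:labels} we obtain a
nonuniform lattice $\Gamma_\theta$ with covolume $\kappa$ and growth types $f$
and~$g$.

For any lattice, consider the largest order of an element that fixes some
vertex in the ball of radius $k$ about a basepoint of~$X$. The growth type of
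this function is a commensurability invariant, since a subgroup of index $t$
meets each cyclic subgroup in a subgroup of index at most~$t$. For
$\Gamma_\theta$ the function is $\asymp h(k)^\theta$, since the factors
$\Z/\iota(v)\Z$ have bounded exponent. As $h$ is moderate and unbounded,
different values of $\theta$ give different types.
\end{proof}

\section{Realizing the growth types}

By Theorem~\ref{thm:reduction} we now only have to construct weighted forests.
A single trajectory suffices for regular $f$. In general we combine infinitely
many.

\subsection{Regular quotient growth}

We first approximate a trajectory by a sequence of moves. The selection rule is
a crude solution of the chairman assignment problem \cite{Ti}.

\begin{lemma}\label{lem:moves}
There is a constant $K_0=K_0(m,n)$ such that for every trajectory there are
moves $\omega_j=(a_j,b_j)$ and real numbers $p_j,w_j$ with
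\begin{gather*}
   p_{j+1}\le a_jb_j\,p_j,\qquad w_{j+1}\le(m-a_j)(n-b_j)\,w_j,\\
   e^{x_j}/K_0\le p_j\le e^{x_j},\qquad e^{y_j}/K_0\le w_j\le e^{y_j}.
\end{gather*}
\end{lemma}

\begin{proof}
Bound the $j$th increment above by a convex combination
$\sum_\omega t_j(\omega)\pi(\omega)$. Put
$D_j(\omega)=\sum_{l<j}t_l(\omega)-\#\{l<j:\omega_l=\omega\}$. The numbers
$D_j(\omega)+t_j(\omega)$ have sum~$1$; choose $\omega_j$ for which this number
is positive. By induction all $D_j(\omega)$ exceed $-1$. Their sum is zero, so
$|D_j(\omega)|<q$. Hence for $i\le j$, in each coordinate,
$\sum_{i\le l<j}\pi(\omega_l)$ is at least $(x_j-x_i,y_j-y_i)$ minus a constant
$\log K_0$. Now take
\[
   p_j=\min_{i\le j}\ e^{x_i}\prod_{i\le l<j}a_lb_l,\qquad
   w_j=\min_{i\le j}\ e^{y_i}\prod_{i\le l<j}(m-a_l)(n-b_l).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:single}
Suppose that $g$ is moderate and that an infinite trajectory satisfies
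$x_j\ge0$, $e^{y_j}\lesssim g(j)$, $\sum_{j\le k}e^{x_j}\asymp f(k)$ and
$\sum e^{x_j-y_j}<\infty$. Then $(f,g)$ occurs.
\end{corollary}

\begin{proof}
Take $\lceil p_j\rceil$ vertices of depth $2j$ and weight $w_j$. Give each of
them $a_j$ children of weight $(m-a_j)w_j$. Since
$\lceil p_{j+1}\rceil\le a_jb_j\lceil p_j\rceil$, the vertices of depth $2j+2$
can be attached to these children, at most $b_j$ to each. This is a weighted
forest of type $(f,g)$.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $g$ be moderate and let $f(k)\gtrsim k$.
\begin{enumerate}
\item Suppose that $f$ is $\rho$--moderate for some $\rho<\Lambda$. Then
$(f,g)$ occurs if and only if $\sum\Delta f(k)/g(k)<\infty$.
\item Suppose that $f(k+1)/f(k)\to\Lambda$. If $m$ and $n$ are both even,
suppose also that $f(k+1)\le\Lambda f(k)$ for all large~$k$. Then $(f,g)$
occurs if and only if
\begin{equation}\label{eq:critical}
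   \sum_k\frac{\bar f(k)^{1+\tau}}{\min_{j\le k}\bar f(j)^\tau\,\bar g(j)}
   <\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is part of Proposition~\ref{prop:forest}. For sufficiency we may
assume $\rho>1$. Take $s$ from Lemma~\ref{lem:sphere}, and put $x_j=\log s(j)$
and $y_j=\log g_\Lambda(j)$. This is a trajectory because
$(\log\Lambda,\log\Lambda)\in P$. By \eqref{eq:abel},
\[
   \sum_k\frac{s(k)}{g_\Lambda(k)}
   \le\sum_j\frac{s(j)}{g(j)}\sum_{k\ge j}\Bigl(\frac\rho\Lambda\Bigr)^{k-j}
   <\infty,
\]
so Corollary~\ref{cor:single} applies.

(2) Let $T$ be a weighted forest of type $(f,g)$. There is an $L$ with
$F_T(k+L)\ge2F_T(k)$ for all large~$k$. Hence some $i\in(k,k+L]$ has
$s_T(i)\gtrsim f(k)$. Since $M(i)\le M(k)$, the $k$th term of
\eqref{eq:critical} is $\lesssim\bar s_T(i)^{1+\tau}/M(i)$. Each $i$ is used at
most $L$ times, so the series converges by Proposition~\ref{prop:critical}.

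Conversely, put
\[
   x_k=\log f(k),\qquad y_k=(1+\tau)k\log\Lambda-\tau x_k+\log M(k).
\]
Then $y_k\le\log g(k)$, and $e^{x_k-y_k}$ is the $k$th term of
\eqref{eq:critical}. For large $k$ the increment $x_{k+1}-x_k$ lies in the
interval of equality in Lemma~\ref{lem:face}. As $M$ is nonincreasing, we get
a trajectory after discarding finitely many terms. The resulting shift of
index is harmless because $f$ and $g$ are moderate. Since
$\sum_{j\le k}f(j)\asymp f(k)$, Corollary~\ref{cor:single} applies.
\end{proof}

Together with Propositions \ref{prop:forest} and~\ref{prop:critical}, this
decides every pair for which $f(k+1)/f(k)$ is eventually monotone. For example,
the pair of types $(\Lambda^kk^{-\alpha},\Lambda^kk^{\beta})$ occurs if and
only if $\alpha>1/(1+\tau)$ and $\alpha+\beta>1$.

\subsection{Arbitrary quotient growth}

Let $f$ and $g$ be normalized. Call a trajectory \emph{admissible} if
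$x_j\le\log f(j)$ and $y_j\le\log g(j)$ for all~$j$. Define
\[
   H(k)=\max\bigl\{e^{y_k}:(x_j,y_j)_{j\le k}\text{ is admissible and }
       x_k=\log f(k)\bigr\}.
\]
Thus $\log H(k)$ is the value of a finite linear program. The program is
feasible, since $(\log f(j),0)$ is admissible, and $H\le g$. We abbreviate
$\br k=k+2$.

\begin{theorem}\label{thm:general}
Put $E=2\log_2q$ and $C=8\sigma+E+8$. Let $f$ and $g$ be normalized, with
$f(k)\gtrsim k$.
\begin{enumerate}
\item If $(f,g)$ occurs, then $f(k)\lesssim\br k^{C}H(k)$.
\item If $f(k)\lesssim\br k^{-C}H(k)$, then $(f,g)$ occurs.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Let $T$ be a weighted forest of type $(f,g)$. Given $k$, choose $i\le k$ with
$s_T(i)\gtrsim f(k)/\br k$. Take the trajectory of Lemma~\ref{lem:entropy} for
$i$, prolong it to time $k$ by repeating its last point, and translate it by
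$(-\log K,-\log K)$. It is now admissible. Since $\mu$ is bounded, both $x_k$
and $y_k$ are at least $\log f(k)-\log\br k-O(1)$. Apply
Lemma~\ref{lem:catchup} with $\zeta=\log f(k)$. The new trajectory is
admissible because $f$ is normalized, and it shows that
$H(k)\gtrsim f(k)\br k^{-1-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
We construct a weighted forest of type $(f,g)$ in five steps. Implied constants
are independent of all indices. Note that
\begin{equation}\label{eq:hyp}
   g(k)\ge H(k)\gtrsim\br k^Cf(k).
\end{equation}

\smallskip\noindent\textit{Step 1: cutting the growth into geometric pieces.}
Take $s$ from Lemma~\ref{lem:sphere} with $\rho=q$. Multiplying $f$ by a
constant does not change $H$, so we may assume $s\le f$. The sequence
$s(k)q^{-k}$ is nonincreasing, and it tends to $0$ by \eqref{eq:hyp}. So for
each $i\in\N$ there is an integer $k(i)\ge i$ such that
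\[
   j\le k(i)\iff q^{j-i}\le s(j).
\]
Say that $i$ is \emph{alive} at time $j$ if this holds. The sum of $q^{j-i}$
over all $i$ alive at time $j$ is at most $2s(j)$. The least such $i$ satisfies
\begin{equation}\label{eq:least}
   i\le j\qquad\text{and}\qquad q^{j-i}\gtrsim s(j).
\end{equation}
We aim to provide about $q^{j-i}$ vertices of depth $2j$ for each $i$ alive at
time~$j$. Call $i$ \emph{short} if $q^{k(i)-i}\le\br i^6$, and \emph{long}
otherwise.

\smallskip\noindent\textit{Step 2: the short indices.}
Take a ray $z_0,z_1,\dots$ in which $z_{2i-1}$ and $z_{2i}$ have weight
$g_2(i)$. For each short $i$ take a tree reaching from depth $2i$ to depth
$2k(i)$, in which every vertex $v$ of depth less than $2k(i)$ has $d(v)-1$
children. Give all its vertices weight $g_2(i)$. Make its first vertex a second
child of $z_{2i-1}$, or a root if $i=0$. Then \eqref{eq:weight} holds. The
$i$th tree has $O(\br i^6)$ vertices, and $g_2(i)\gtrsim\br i^8$ by
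\eqref{eq:hyp}. So this part of the forest has finite mass.

\smallskip\noindent\textit{Step 3: real populations for the long indices.}
For every $k$ there is an admissible trajectory with $x_k=\log f(k)$ and
$y_j\ge\log H(j)$ for all $j\le k$. We prove this by induction on~$k$. Take a
trajectory attaining $H(k)$, and let $j<k$ be the last time, if any, at which
$y_j<\log H(j)$. Replace the terms up to time $j$ by the trajectory already
found for $j$, translated to the left so that it ends with first
coordinate~$x_j$. This raises $y_j$, so the next increment remains in~$P$.

Let $i$ be long and take this trajectory for $k=k(i)$. Translate it to the left
by $8\log\br k$, and apply Lemma~\ref{lem:catchup} with
$\zeta=(k-i)\log q\le\log f(k)$. Then $e^{y'_k}\ge H(k)\br k^{-8\sigma}$. By
\eqref{eq:hyp} and the last assertion of that lemma,
$e^{y'_j}\gtrsim\br j^{E+2}f(j)$ for all $j\le k$. Subtract $E\log\br j$ from
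$y'_j$, which only lowers increments, and apply Lemma~\ref{lem:moves}. For
$j\le k(i)$ we obtain moves $\omega^i_j$, the last one chosen arbitrarily, and
numbers $p^i_j,w^i_j$. Since $k(i)\ge\max\{i,j\}$, they satisfy
\begin{gather}
   q^{j-i}/K_0\le p^i_j\le q^{j-i}+f(j)\br i^{-2}\br j^{-6},\label{eq:p}\\
   \br j^2f(j)\lesssim w^i_j\le g(j)\br j^{-E}.\label{eq:w}
\end{gather}
Summing over the long $i$ alive at time $j$, we get
\begin{equation}\label{eq:nu}
   \nu_j:=\sum_ip^i_j\le\sum_iq^{j-i}+f(j)\br j^{-6}.
\end{equation}
Call $j\ge1$ \emph{active} if $\nu_j\ge1$.

\smallskip\noindent\textit{Step 4: a tree that absorbs rounding errors.}
We construct an infinite tree $S$ satisfying \eqref{eq:weight}, with
$F_S\lesssim f$, with a leaf of depth $2j$ for each active $j$, and with
\begin{equation}\label{eq:S}
   g(j)\br j^{-E}\le w(v)\le m\,g(j)\qquad\text{whenever }\ell(v)=j.
\end{equation}
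A vertex of even depth will be a leaf, or \emph{continue} (one child and one
grandchild), or \emph{split} (two children, each with one or two children).

Put $t_0=0$ and $t_r=2^{2^r}$ for $r\ge1$. If $t_{r-1}<j\le t_r$, then
$t_r\le\br j^2$, and so $r\le\log_2\br j$. Start with a ray. For each interval
$(t_{r-1},t_r]$ containing an active time, let $u$ be the first such time. Let
the ray vertex of depth $2u-2$ split into four grandchildren. One lies on the
ray, one is a leaf, and two form a queue. For $j=u+1,\dots,t_r$, let the head
of the queue, which has depth $2j-2$, split into three grandchildren. One is a
leaf and two join the back of the queue. Every other member of the queue
continues and is replaced by its grandchild. At depth $2t_r$ the members of
the queue become leaves.

Number the members of a queue $2,3,\dots$ in order of arrival, keeping the
number when a member continues. Then member $l$ produces members $2l$ and
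$2l+1$ at time $u+l-1$. So if a vertex has depth $2j$ with $t_{r-1}<j\le t_r$,
the number $\beta$ of its proper ancestors that split is at most
$r+\log_2j\le2\log_2\br j$. Give each vertex $v$ of depth $2j$ the weight
$g(j)q^{-\beta}$, and give its children the weight $(m-c(v))w(v)$. Then
\eqref{eq:S} holds, and \eqref{eq:weight} holds because $g(j+1)\le qg(j)$.

To bound $F_S$, we claim that for $u$ as above,
\begin{equation}\label{eq:cube}
   f(j)\gtrsim(j-u+1)^3\qquad(u\le j\le t_r).
\end{equation}
Note that $(j-u+1)^3\le t_r^3\le\br u^6$. If no long $i\le u$ is alive at time
$u$, then \eqref{eq:nu} gives $1\le1/(q-1)+f(u)\br u^{-6}$. Hence
$f(u)\gtrsim\br u^6$, which suffices. Otherwise take such an~$i$. For
$j\le k(i)$ we have $f(j)\ge q^{j-i}\ge q^{j-u}$. For $j>k(i)$ we have
\[
   f(j)\ge q^{k(i)-i}\ge\max\{\br i^6,q^{u-i}\}\gtrsim\br u^6.
\]
This proves \eqref{eq:cube}. The queue has $j-u+2$ members at time~$j$. By
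\eqref{eq:cube}, each queue and its leaves contribute $O(f(k)^{2/3})$ to
$F_S(k)$. Therefore $F_S(k)\lesssim\br k+f(k)^{2/3}\log\br k\lesssim f(k)$.

\smallskip\noindent\textit{Step 5: rounding.}
For a move $\omega$ and $t>0$, let $\nu_{j,\omega}(t)$ be the sum of $p^i_j$
over the long $i$ alive at time $j$ with $\omega^i_j=\omega$ and $w^i_j\ge t$.
This function of $t$ is nonincreasing and left continuous. We can therefore
choose a finite set $Z_{j,\omega}$ of weighted vertices such that, for every
$t>0$, exactly $\lfloor\nu_{j,\omega}(t)\rfloor$ of them have weight at
least~$t$. These weights obey the bounds \eqref{eq:w}. The disjoint union
$Z_j=\bigsqcup_\omega Z_{j,\omega}$ satisfies $\nu_j-q\le|Z_j|\le\nu_j$.

Take $q^2$ copies of $S$, and use $Z_0$ as further roots. Suppose that $Z_j$
has been placed at depth~$2j$. Give each $v\in Z_{j,(a,b)}$ exactly $a$
children of weight $(m-a)w(v)$. Under each child reserve $b$ places of capacity
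$(m-a)(n-b)w(v)$. By the first two inequalities of Lemma~\ref{lem:moves}, the
number of places of capacity at least $t$ is
\[
   \sum_{\omega=(a,b)}ab\,\Bigl\lfloor\nu_{j,\omega}
      \Bigl(\frac t{(m-a)(n-b)}\Bigr)\Bigr\rfloor
   \ \ge\ \sum_\omega\nu_{j+1,\omega}(t)-q^2.
\]
If $Z_{j+1}$ is nonempty, then $j+1$ is active. In that case regard one leaf of
depth $2j+2$ in each copy of $S$ as a further place, with its weight as
capacity. By \eqref{eq:w} and \eqref{eq:S}, these $q^2$ capacities are at least
every weight in $Z_{j+1}$. So for each $t$ there are at least as many places of
capacity $\ge t$ as vertices of $Z_{j+1}$ of weight $\ge t$. Matching both in
decreasing order, we put each vertex of $Z_{j+1}$ in a place whose capacity is
at least its weight. Reserved places that are not used stay empty. This
preserves \eqref{eq:weight}.

Let $T$ be the union of this forest with the forest of Step~2. All its weights
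are $\lesssim g(\ell(v))$. The short trees and $Z_j$ together have at most
$2s(j)+f(j)\br j^{-6}$ vertices of depth $2j$, so $F_T\lesssim f$. For the
lower bound take $i$ as in \eqref{eq:least}. Step~2 if $i$ is short, and
\eqref{eq:p} if $i$ is long, give $s_T(j)\ge q^{j-i}/K_0-q$. Since also
$s_T(j)\ge1$, we get $s_T\gtrsim s$, and so $F_T\asymp f$. Finally, outside the
forest of Step~2 there are $O(f(j))$ vertices of level~$j$. Each has weight
$\gtrsim\br j^2f(j)$, by \eqref{eq:hyp}, \eqref{eq:w} and \eqref{eq:S}. So the
mass is finite, and Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\subsection{Consequences and examples}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Necessity follows from Proposition~\ref{prop:forest}, since a weighted
forest has vertices of every level. For sufficiency apply
Theorem~\ref{thm:regular}(1) with $f(k)=k+1$.

(2) Normalize $f$ and take $g(k)=q^k$. Suppose that
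$f(k)^{1/k}\to\alpha<\Lambda$, and put
$\delta_k=\max_{j\le k}|\log f(j)-j\log\alpha|$, which is $o(k)$. The
trajectory $(j\log\alpha-\delta_k,\,j\log\Lambda)_{j\le k}$ is admissible.
Lemma~\ref{lem:catchup} gives $H(k)\ge\Lambda^ke^{-2\sigma\delta_k}$, so
Theorem~\ref{thm:general}(2) applies. The function $\Lambda^k$ itself is
excluded by Proposition~\ref{prop:critical}.

Next, concavity gives $\psi(\xi)\ge\log q-\xi$ on $[0,\log q]$. Hence
$(\log f(j),\,j\log q-\log f(j))$ is an admissible trajectory, and
\begin{equation}\label{eq:chord}
   H(k)\ge q^k/f(k).
\end{equation}
So Theorem~\ref{thm:general}(2) also applies when
$\limsup f(k)^{1/k}<\sqrt q$.

To see that $\sqrt q$ is sharp, choose integers $k_1<k_2<\dotsb$ and put
$k'_r=2k_r+\lceil\sqrt{k_r}\,\rceil$. Let $f(0)=1$, let $f(k+1)=qf(k)$ if
$k_r\le k<k'_r$ for some $r$, and let $f(k+1)=f(k)+1$ otherwise. If the $k_r$
increase fast enough, then $f(k_r)\le2k_r$ and $\limsup f(k)^{1/k}=\sqrt q$.
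Let $g$ be any normalized function. In the program for $H(k'_r)$, every
increment of $x$ after time $k_r$ must equal $\log q$. So
$H(k'_r)\le g(k_r)\lesssim q^{k_r}$, while $f(k'_r)\ge q^{k_r+\sqrt{k_r}}$. By
Theorem~\ref{thm:general}(1), the pair $(f,g)$ does not occur.
\end{proof}

One might hope to replace the two conditions of Theorem~\ref{thm:general} by
the convergence of $\sum\Delta f(k)/H(k)$. This fails already on the trivalent
tree.

\begin{example}\label{ex:series}
Let $m=n=3$, so that $q=4$. Consider the normalized functions
\[
   f(k)=\max_{r\ge1}\ r^{-1}\,2^{\,k+1-|k-r^2|},\qquad g(k)=4^k.
\]
By \eqref{eq:chord},
$\sum\Delta f(k)/H(k)\le\sum f(k)^24^{-k}\lesssim\sum r^{-2}<\infty$.

Suppose that $T$ is a weighted forest with $F_T\asymp f$. For fixed $t\ge0$ and
large $r$ we have $f(r^2-t)=4^{-t}f(r^2)$ and $f(r^2+t)=f(r^2)$. By the first
equality there is a constant $L$ such that, for large $r$, some
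$i_r\in(r^2-L,r^2]$ has $s_T(i_r)\gtrsim2^{r^2}/r$. By the second there is a
constant $L'$ such that, for large $r$, some $i'_r\in(r^2,r^2+L']$ has
$s_T(i'_r)\le s_T(i_r)/2$. So at least half of the vertices of depth $2i_r$
have no descendant of depth $2i'_r$. Let $Y$ be the set of these vertices, for
all large~$r$. No vertex of $Y$ is an ancestor of another, and
$\sum_{v\in Y}2^{-\ell(v)}$ diverges because $\sum1/r$ does.

On the other hand $c(3-c)\le2$, so by \eqref{eq:weight} the children of any
vertex $v$ have total weight at most $2w(v)$. As in Kraft's inequality,
$\sum_{v\in Y}w(v)4^{-\ell(v)}$ is then at most the total weight of the roots.
The Cauchy--Schwarz inequality gives
\[
   \Bigl(\sum_{v\in Y}2^{-\ell(v)}\Bigr)^2
   \le\sum_{v\in Y}w(v)4^{-\ell(v)}\sum_{v\in Y}\frac1{w(v)}<\infty,
\]
a contradiction. Thus $(f,g)$ does not occur.
\end{example}

\begin{thebibliography}{BPP}

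\bibitem[BK]{BK} H.~Bass and R.~Kulkarni, \textit{Uniform tree lattices},
J.~Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem[BL]{BL} H.~Bass and A.~Lubotzky, \textit{Tree lattices}, Progress in
Mathematics \textbf{176}, Birkh\"auser, Boston, 2001.

\bibitem[BPP]{BPP} A.~Broise-Alamichel, J.~Parkkonen and F.~Paulin,
\textit{Rate of mixing for equilibrium states in negative curvature and
trees}, arXiv:2010.08212.

\bibitem[CR]{CR} L.~Carbone and G.~Rosenberg, \textit{Infinite towers of tree
lattices}, Math. Res. Lett. \textbf{8} (2001), 469--477.

\bibitem[FH]{FH} B.~Farb and G.~C.~Hruska, \textit{Commensurability invariants
for nonuniform tree lattices}, Israel J. Math. \textbf{152} (2006), 125--142;
arXiv:math/0409094.

\bibitem[Ro]{Ro} G.~Rosenberg, \textit{Towers and covolumes of tree lattices},
Ph.D. thesis, Columbia University, 2001.

\bibitem[Th]{Th} A.~Thomas, \textit{Lattices acting on right-angled
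buildings}, Algebr. Geom. Topol. \textbf{6} (2006), 1215--1238.

\bibitem[Ti]{Ti} R.~Tijdeman, \textit{The chairman assignment problem},
Discrete Math. \textbf{32} (1980), 323--330.

\end{thebibliography}

\end{document}
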